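\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a hyperbolicity criterion]{A short proof of the
hyperbolicity criterion for links defined by simple $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.Yu.~Erokhovets's criterion for the hyperbolicity of
the branch link of an involution on a $3$-manifold defined by a vector-coloring
of a simple polytope. This includes the links in $S^3$ associated to Hamiltonian
cycles, theta-subgraphs and $K_4$-subgraphs. For sufficiency, we check the
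hypotheses of Andreev's theorem by one lemma on a pair of adjacent triangles in
the dual triangulation. For necessity, we note that in a finite cover of the
link complement every belt defines a surface which an explicit circle crosses
once, so that its Euler characteristic must be negative. The argument applies to
an arbitrary matching in the polytope.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
One of the most direct ways to show that a link is hyperbolic is to assemble its
complement from right-angled polytopes in the Lobachevsky space $\mathbb L^3$.
Many links suited to this method come from the work of A.D.~Mednykh and
A.Yu.~Vesnin \cite{M90,VM99} on hyperelliptic manifolds. A Hamiltonian cycle,
theta-subgraph or $K_4$-subgraph $\Gamma$ in a simple $3$-polytope $P$ defines a
double covering of $S^3$ branched over a link $C_\Gamma$. More generally, a
suitable involution $\tau$ on a manifold glued from copies of $P$ defines a link
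$C_\tau$ in the quotient manifold. This link lies over a matching $M_\tau$ in the
graph of $P$.

N.Yu.~Erokhovets \cite{E25} proved the equivalence of three conditions: $P$ is
flag and each of its $4$-belts has an edge in $M_\tau$; the contraction of
$M_\tau$ gives a right-angled polytope of finite volume; the link $C_\tau$ is
hyperbolic. We give a simpler proof of this result (Theorem~\ref{thLink}) and
recover its consequences for the links $C_\Gamma$ (Theorems~\ref{thHam}
and~\ref{thPar}). The argument works for any matching (Theorem~\ref{thMain}), so
it also proves the criterion of \cite{E25} for the contraction of an arbitrary
matching to be right-angled.

The proof of sufficiency in \cite{E25} cuts off the edges of the matching and
goes through the possible $3$- and $4$-belts of the truncated polytope, according
to the number and position of the new quadrangles in them. It then applies the
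correspondence between right-angled and almost Pogorelov polytopes
\cite{DO01,E19}, which is in turn deduced from E.M.~Andreev's theorem. We need
neither the case analysis nor the correspondence. In the dual triangulation the
contraction of an edge becomes a deletion, and Andreev's conditions follow at
once from Lemma~\ref{lemQuad}. Checking these conditions on a dual complex of
triangles and quadrangles is a known device; see M.W.~Davis and B.~Okun
\cite[Section 10.3]{DO01}. For a recent direct treatment of Andreev's conditions
in another situation, that of medial graphs, see I.~Whitehead \cite{W26}.

The proof of necessity in \cite{E25} passes to a finite cover, where the
forbidden belts give spheres, annuli and tori. The spheres and the tori are
excluded by means of results of \cite{E22} on cutting along belts and on
incompressibility, and the annuli by a property of conjugate cusp subgroups. We
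take from \cite{E25,E22} the cover, the surfaces, and the idea of showing that a
surface does not separate. What we add is a circle made of four arcs that crosses
the surface exactly once. It exists for every belt, and reduces the three cases
to one computation of an Euler characteristic. The view of Andreev's conditions
as inequalities for Euler characteristics goes back to W.P.~Thurston
\cite[Chapter 13]{T80}. The remaining step, the gluing of a hyperbolic manifold
from a colored right-angled polytope, is the Vesnin--Mednykh construction
(see \cite{V17}), used as in \cite{E25}.

We rely on three classical results, on which the proof in \cite{E25} also
depends: the Steinitz theorem, the standard topological obstructions to
hyperbolicity, and Andreev's theorem. They are stated as
Theorems~\ref{thSt}, \ref{thObs} and~\ref{thAnd}.

\section{Basic facts}

\subsection{Polytopes, matchings and belts}
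Throughout, $P$ is a simple convex $3$-polytope with facets $F_1,\dots,F_m$ and
graph $G(P)$. Plane graphs are drawn on $S^2$. We use the Steinitz theorem in the
following form, where the condition on faces is the usual reformulation of
$3$-connectedness (see \cite{SR34} and \cite[Lecture 4]{Z95}).

\begin{theorem}[Steinitz]\label{thSt}
Suppose that a connected plane graph has no loops or multiple edges, that its
faces are bounded by simple cycles, and that the boundaries of two different
faces always meet in the empty set, a vertex or an edge. Then it is the graph of
a $3$-polytope.
\end{theorem}

\begin{definition}
A {\it matching} $M$ in $P$ is a possibly empty set of pairwise disjoint edges.
We write $P\setminus M$ for $P$ with these closed edges removed, and $G(P)/M$ for
the plane graph in which they are contracted.

A {\it $k$-belt}, $k\geqslant3$, is a cyclic sequence of $k$ facets in which the
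adjacent pairs are exactly the successive ones and no three facets share a
vertex. The {\it edges of the belt} are the $k$ intersections of successive
facets. The polytope $P$ is {\it flag} if it is not a simplex and has no
$3$-belts.
\end{definition}

Recall that the only simple $3$-polytopes with $m\leqslant5$ are the simplex and
the triangular prism. The lateral facets of the prism form a $3$-belt.

\subsection{Surfaces in hyperbolic manifolds}
A $3$-manifold is called {\it hyperbolic} if it carries a complete hyperbolic
metric of finite volume, and a link is {\it hyperbolic} if its complement is.
The next theorem is textbook material; see \cite[Chapters 5 and 9]{M16} and
\cite[Chapter 8]{P20}.

\begin{theorem}\label{thObs}
Let $Y$ be a compact connected orientable $3$-manifold with hyperbolic interior.
Then $\pi_1(Y)$ is infinite and has trivial center, and $Y$ contains no essential
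sphere, disk, annulus or torus.
\end{theorem}

Here a properly embedded surface is {\it essential} if it is incompressible and
boundary-incompressible, is not boundary-parallel, and does not bound a ball.
We need the following familiar consequence.

\begin{corollary}\label{corSep}
A connected orientable properly embedded surface $S$ which does not separate $Y$
has $\chi(S)<0$.
\end{corollary}
\begin{proof}
Otherwise some sphere, disk, annulus or torus is nonzero in
$H_2(Y,\partial Y;\mathbb Z_2)$. Take such a surface with the largest $\chi$.
A compression or a boundary compression would replace it by a homologous union of
spheres or disks, each of larger $\chi$, so neither is possible. Being nonzero in
homology, the surface is not boundary-parallel and does not bound a ball. Hence
it is essential, contrary to Theorem~\ref{thObs}.
\end{proof}

\subsection{Spaces defined by vector-colorings}
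The following construction comes from toric topology \cite{DJ91}.

\begin{definition}
A {\it vector-coloring} $\lambda$ of rank $r$ assigns to the facets $F_i$ vectors
$\lambda_i$ spanning $\mathbb Z_2^r$. Put
$$
N(P,\lambda)=P\times\mathbb Z_2^r/\sim,\qquad
(p,g)\sim(p,h)\ \text{ if }\ g-h\in\langle\lambda_i\colon p\in F_i\rangle .
$$
The group $\mathbb Z_2^r$ acts on this space with orbit space $P$. For
$A\subset P$ let $N(A,\lambda)$ be the preimage of $A$. We say that $\lambda$ is
{\it independent on $A$} if for each $p\in A$ the vectors $\lambda_i$ with
$p\in F_i$ are linearly independent. A coloring independent on $P$ is called
{\it linearly independent}.
\end{definition}

Suppose that $p$ lies in exactly $j$ facets and that their vectors are linearly
independent. Then at each point over $p$ exactly $2^j$ copies of $P$ meet, in the
same way as the parts into which $j$ coordinate planes divide $\mathbb R^3$. In
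this chart the $j$ vectors act as the reflections in these planes. In particular,
$N(P,\lambda)$ is a closed manifold if $\lambda$ is linearly independent.

\subsection{Links defined by involutions}
\begin{construction}\label{conTau}
Let $\Lambda$ be a linearly independent vector-coloring of rank $r$, and let
$\tau\in\mathbb Z_2^r\setminus\{0\}$ be such that
$N(P,\Lambda)/\langle\tau\rangle$ is a closed topological manifold. This quotient
is $N(P,\Lambda_\tau)$, where $\Lambda_\tau$ is the reduction of $\Lambda$ modulo
$\tau$. Let $M_\tau$ be the set of edges $F_i\cap F_j$ with
$\Lambda_i+\Lambda_j=\tau$, and let $C_\tau$ be the preimage of their union in
$N(P,\Lambda_\tau)$. Thus the complement of $C_\tau$ is
$N(P\setminus M_\tau,\Lambda_\tau)$.
\end{construction}

\begin{lemma}\label{lemTau}
The set $M_\tau$ is a matching, each $3$-belt has at most one edge in $M_\tau$,
and $\Lambda_\tau$ is independent on $P\setminus M_\tau$.
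\end{lemma}
\begin{proof}
Three pairwise adjacent facets carry three different vectors, so at most one of
the pairwise sums equals $\tau$. This gives the first two claims.

If $\Lambda_\tau$ is dependent at $p$, then $\tau$ is the sum of one, two or
three of the vectors $\Lambda_i$ with $p\in F_i$. In the chart above, $\tau$
changes the signs of that many coordinates. For one sign the quotient is a
half-space, and for three signs it is the cone over $\mathbb RP^2$. Both are
impossible in a closed manifold. So there are two summands, and $p$ lies on an
edge of $M_\tau$.
\end{proof}

The proof also shows that $C_\tau$ is a link, namely the branch set of the map
$N(P,\Lambda)\to N(P,\Lambda_\tau)$.

\subsection{Links defined by Hamiltonian subgraphs}
A {\it Hamiltonian subgraph} $\Gamma\subset G(P)$ contains all the vertices of
$P$ and is a cycle, a subdivision of the theta-graph (two vertices joined by
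three edges), or a subdivision of $K_4$. The edges outside $\Gamma$ form a
matching $M_\Gamma$.

\begin{construction}[\cite{M90,VM99}, in the form given in \cite{E25}]
\label{conHam}
The subgraph $\Gamma$ divides $\partial P$ into $d=2$, $3$ or $4$ disks, and the
edges of $M_\Gamma$ are disjoint chords of these disks. Take a basis
$a_1,\dots,a_d,\tau$ of $\mathbb Z_2^{d+1}$. Color the facets in the $j$-th disk
by $a_j$ and $a_j+\tau$, changing the color across each chord. Any three
different colors are linearly independent, so we obtain a linearly independent
coloring $\Lambda$, and $M_\tau=M_\Gamma$.

The coloring $\Lambda_\tau$ assigns to the $d$ disks a basis of $\mathbb Z_2^d$.
The ball $P$ with these disks is homeomorphic to
$\{x\in S^3\colon x_1,\dots,x_d\geqslant0\}$ with its faces $x_j=0$. Hence
$N(P,\Lambda_\tau)\simeq S^3$. The link $C_\tau\subset S^3$ is denoted by
$C_\Gamma$.
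\end{construction}

\section{Criterion for the hyperbolicity of the link $C_\tau$}

\subsection{Andreev's theorem for right-angled polytopes}
Let $\mathcal R$ be the family of combinatorial $3$-polytopes that have a
realization of finite volume in $\mathbb L^3$ with all dihedral angles $\pi/2$.
In such a realization the finite vertices are $3$-valent and the ideal vertices
are $4$-valent. We use the existence part of Andreev's theorem \cite{A70a,A70b}.
The statement below is that of \cite[Theorem 2.1]{A09}, written in terms of the
dual graph.

\begin{theorem}[Andreev]\label{thAnd}
Let $Q$ be a $3$-polytope and $L$ the graph of the dual polytope. Suppose that
\begin{itemize}
\item[(i)] $L$ has at least six vertices, and its faces are triangles and
quadrangles;
\item[(ii)] whenever the ends of a path $xzy$ in $L$ lie on a common face, the
edges $xz$ and $zy$ lie on a common face;
\item[(iii)] in each $4$-cycle of $L$ some two edges lie on a common face.
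\end{itemize}
Then $Q\in\mathcal R$.
\end{theorem}

\subsection{Contraction of a matching in the dual picture}
Consider the following condition on a matching $M$ in $P$:
\begin{equation}\label{eqB}
m\geqslant6,\ \text{ and }\ k+l\geqslant5\
\text{ for each $k$-belt with $l$ edges in $M$.}\tag{$*$}
\end{equation}

\begin{proposition}\label{prContr}
If \eqref{eqB} holds, then $G(P)/M$ is the graph of a polytope in $\mathcal R$.
\end{proposition}
\begin{proof}
Let $K$ be the triangulation of $S^2$ dual to $P$. It is a simplicial complex
with $m$ vertices. Call an edge of $K$ {\it marked} if it is dual to an edge of
$M$. Deleting the marked edges gives the plane graph $L$ dual to $G(P)/M$. No
triangle of $K$ has two marked edges. Hence each face of $L$ is a triangle of $K$
or a quadrangle formed by the two triangles at a marked edge.

A $3$-cycle of $K$ which bounds no triangle is a $3$-belt, and a $4$-cycle with
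no diagonal in $K$ is a $4$-belt. So \eqref{eqB} gives two rules:
\begin{itemize}
\item[(T)] a $3$-cycle of $K$ with at most one marked edge bounds a triangle
of~$K$;
\item[(D)] a $4$-cycle of $L$ has a diagonal in $K$.
\end{itemize}

\begin{lemma}\label{lemQuad}
Opposite vertices of a quadrangular face of $L$ are not adjacent in $L$, and
their only common neighbors in $L$ are the other two vertices of this face.
\end{lemma}
\begin{proof}
Let the face consist of the triangles $uvx$ and $uvy$, with $uv$ marked. The
vertices $u,v$ are not adjacent in $L$. If $z$ is their common neighbor in $L$,
then $uvz$ is a triangle by (T), so $z\in\{x,y\}$.

Now consider $x,y$. If $xy$ were an edge of $K$, then $xyu$ and $xyv$ would be
triangles by (T). Together with $uvx$ and $uvy$ they would form a sphere, hence
all of $K$, giving $m=4$. So $xy$ is not an edge of $K$. Suppose that $z\ne u,v$
is a common neighbor of $x,y$ in $L$. By (D) for the cycles $xzyu$ and $xzyv$,
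both $zu$ and $zv$ are edges of $K$. By (T), $zux$, $zuy$, $zvx$ and $zvy$ are
triangles. Together with $uvx$ and $uvy$ they form a sphere, giving $m=5$, which
again contradicts \eqref{eqB}.
\end{proof}

We check the hypotheses of Theorem~\ref{thSt} for $L$. Two different faces cannot
have the same boundary, since then they would cover the sphere and $m\leqslant4$.
By the lemma, a face containing two nonadjacent vertices is bounded by the two
paths of length two between them. So the common vertices of two different faces
are pairwise adjacent, and by the lemma they are pairwise consecutive on both
faces. Three such vertices would make the faces triangles with the same boundary.
Thus two faces meet in the empty set, a vertex or an edge. Therefore $L$ is the
graph of a polytope, and $G(P)/M$ is the graph of the dual polytope $Q$.

It remains to apply Theorem~\ref{thAnd}. Condition (i) holds. If the ends of a
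path $xzy$ in $L$ are adjacent in $K$, then by (T) its two edges lie on a triangle
of $K$, and so on a face of $L$. Together with (D) this proves (iii). It also
proves (ii), unless $x$ and $y$ are opposite vertices of a quadrangular face, and
that case is Lemma~\ref{lemQuad}. Hence $Q\in\mathcal R$.
\end{proof}

\subsection{Manifolds over the complement of a matching}

\begin{theorem}\label{thMain}
Let $M$ be a matching in a simple $3$-polytope $P$, and let $\lambda$ be a
vector-coloring of rank $r$ independent on $P\setminus M$. The following are
equivalent:
\begin{itemize}
\item[(a)] condition \eqref{eqB} holds;
\item[(b)] $G(P)/M$ is the graph of a polytope $Q\in\mathcal R$;
\item[(c)] the manifold $N(P\setminus M,\lambda)$ is hyperbolic.
\end{itemize}
In this case $N(P\setminus M,\lambda)$ is glued from $2^r$ copies of $Q$.
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is Proposition~\ref{prContr}.

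For the other two, let $P_M\subset P$ be obtained by cutting off the edges of $M$
by planes parallel and close to them. The part cut off at an edge, with the edge
itself removed, is swept out by parallel quadrangles. So $P\setminus M$ is $P_M$
with a collar $I^2\times[0,1)$ attached to each new quadrangle.

\smallskip
(b)$\Rightarrow$(c). Realize $Q$ with right angles in the Klein model of
$\mathbb L^3$. Its ideal vertices are the $4$-valent ones, that is, the contracted
edges. Cutting them off gives a polytope combinatorially equivalent to $P_M$, and
$Q$ without its ideal vertices is recovered by attaching the same collars. So
there is a facet-preserving homeomorphism $P\setminus M\simeq Q\cap\mathbb L^3$,
and $N(P\setminus M,\lambda)$ is glued from $2^r$ copies of $Q$ by the identity
maps of facets. Over a point lying in $j$ facets the copies meet in groups of
$2^j$, like the parts into which $j$ mutually orthogonal planes divide
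$\mathbb L^3$. Hence their metrics fit together to a hyperbolic metric. It is
complete and of finite volume, because this is true of each of the finitely many
copies.

\smallskip
(c)$\Rightarrow$(a). Let $e$ be the coloring by the standard basis
$e_1,\dots,e_m$ of $\mathbb Z_2^m$, and put $X=N(P\setminus M,e)$. The epimorphism
$e_i\mapsto\lambda_i$ is injective on the stabilizer
$\langle e_i\colon p\in F_i\rangle$ for each $p\in P\setminus M$. So its kernel
acts freely on $X$, with quotient $N(P\setminus M,\lambda)$, and $X$ is
hyperbolic. By the description of the collars, $X$ is homeomorphic to the interior
of the compact connected manifold $Y=N(P_M,e)$. To orient $Y$, orient the copy
$P_M\times\{g\}$ according to the parity of $g_1+\dots+g_m$.

Let $(F_1,\dots,F_k)$ be a belt with $l$ edges in $M$. Join the midpoints of its
successive edges by segments to get a simple closed curve
$\sigma\subset\partial P$. Let $F_s$ and $F_t$ be the third facets at the two ends
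of the edge $F_1\cap F_2$. They do not belong to the belt, so they miss $\sigma$.
They lie on different sides of $\sigma$, since this edge crosses $\sigma$ once.

Fix an interior point $o$ of $P$. Let the $k$-gon $D$ be the cone over $\sigma$
with apex $o$. Let the arc $\alpha$ consist of two segments joining $o$ to
interior points of $F_s$ and $F_t$. It meets $D$ only at $o$, where it passes from
one side of $D$ to the other. Choose the cuts defining $P_M$ so small that they
miss $\alpha$ and remove from $D$ just $l$ corners. Consider in $Y$ the images
\begin{align*}
S&\quad\text{of}\quad(D\cap P_M)\times\langle e_1,\dots,e_k\rangle,\\
c&\quad\text{of}\quad\alpha\times\langle e_s,e_t\rangle .
\end{align*}
The facets of $P$ that meet $D$ are exactly $F_1,\dots,F_k$. So $S$ is a connected
properly embedded surface, and it is oriented by the same parity rule. Similarly,
$c$ is a circle. The two subgroups intersect only in $0$, so $c$ crosses $S$
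exactly once, at $(o,0)$. Thus $S$ does not separate $Y$, and $\chi(S)<0$ by
Corollary~\ref{corSep}.

On the other hand, the $2^k$ copies of $D$ form a closed surface, with two copies
at each side and four at each corner. The surface $S$ is obtained from it by
removing $2^{k-2}l$ disks. Hence
$$
\chi(S)=2^k-2^{k-1}k+2^{k-2}k-2^{k-2}l=2^{k-2}(4-k-l),
$$
and $k+l\geqslant5$.

Finally, suppose that $m\leqslant5$. If $P$ is the prism, then $M$ contains at
least two lateral edges by the inequality just proved. So it contains no edge of a
base, and $X$ is the product of a surface and $S^1$. If $P$ is the simplex, then
$N(P,e)=\{x\in\mathbb R^4\colon\sum|x_i|=1\}$, and $X$ is the complement of at most
two disjoint coordinate circles in this sphere. So $X$ is $S^3$,
$\mathbb R^2\times S^1$ or $\mathbb R\times S^1\times S^1$. In every case
$\pi_1(X)$ is trivial or has nontrivial center, contrary to Theorem~\ref{thObs}.
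\end{proof}

\begin{remark}
The coloring $\lambda=e$ is allowed for every $M$. So (a) and (b) are equivalent
for all matchings. This is the contraction criterion of \cite[Section 3.2]{E25}.
\end{remark}

\subsection{Application to the links $C_\tau$}
We now obtain the main theorem of \cite{E25}. The assumption
$M_\tau\ne\varnothing$ made there is not needed.

\begin{theorem}\label{thLink}
Let $\Lambda$ be a linearly independent vector-coloring of rank $r$ of a simple
$3$-polytope $P$. Let $\tau\in\mathbb Z_2^r\setminus\{0\}$, and suppose that
$N(P,\Lambda)/\langle\tau\rangle$ is a closed topological manifold. The following
are equivalent:
\begin{enumerate}
\item $P$ is flag and each of its $4$-belts has an edge in $M_\tau$;
\item $G(P)/M_\tau$ is the graph of a polytope in $\mathcal R$;
\item the link $C_\tau$ is hyperbolic.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemTau}, Theorem~\ref{thMain} applies to $M=M_\tau$ and
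$\lambda=\Lambda_\tau$. Its conditions (b) and (c) are (2) and (3). By the same
lemma a $3$-belt has $k+l\leqslant4$. So \eqref{eqB} says that $m\geqslant6$, there
are no $3$-belts, and each $4$-belt has an edge in $M_\tau$. This is (1), since
the triangular prism has a $3$-belt.
\end{proof}

\section{Parametrization of the hyperbolic links $C_\Gamma$}
For completeness we derive the two consequences for links in $S^3$, following
\cite[Section 4]{E25}.

\begin{theorem}\label{thHam}
Let $\Gamma$ be a Hamiltonian cycle, theta-subgraph or $K_4$-subgraph in a simple
$3$-polytope $P$. The following are equivalent:
\begin{enumerate}
\item $P$ is flag, and each $4$-belt has two successive facets in the same one of
the disks into which $\Gamma$ divides $\partial P$;
\item $G(P)/M_\Gamma$ is the graph of a polytope $Q\in\mathcal R$;
\item the link $C_\Gamma$ is hyperbolic.
\end{enumerate}
In this case $S^3\setminus C_\Gamma$ is glued from $4$, $8$ or $16$ copies of $Q$,
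respectively.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thLink} to Construction~\ref{conHam}. An edge belongs to
$M_\Gamma$ exactly when its two facets lie in the same disk. The coloring
$\Lambda_\tau$ has rank $d$, so there are $2^d$ copies of $Q$ by
Theorem~\ref{thMain}.
\end{proof}

\begin{definition}
An {\it Eulerian cycle}, {\it theta-subgraph} or {\it $K_4$-subgraph} of a plane
graph is a partition of its edges into, respectively, one closed trail, three
trails joining two different vertices, or six trails joining four different
vertices pairwise. It is {\it nonselfcrossing} if at each passage through a vertex
a trail uses two edges that are neighbors in the cyclic order at this vertex.
\end{definition}

\begin{theorem}\label{thPar}
The contraction of $M_\Gamma$ gives a bijection between the combinatorial types
of pairs $(P,\Gamma)$ with $C_\Gamma$ hyperbolic and those of pairs $(Q,\gamma)$,
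where $Q\in\mathcal R$ has $0$, $2$ or $4$ finite vertices and $\gamma$ is,
respectively, a nonselfcrossing Eulerian cycle, theta-subgraph or $K_4$-subgraph
of $G(Q)$.
\end{theorem}
\begin{proof}
If $C_\Gamma$ is hyperbolic, Theorem~\ref{thHam} gives $Q$. Its finite vertices are
the $3$-valent vertices of $\Gamma$, and the image $\gamma$ of $\Gamma$ is Eulerian
and nonselfcrossing.

Conversely, take a pair $(Q,\gamma)$. By parity, the ends of the trails are
exactly the $3$-valent vertices. At each $4$-valent vertex $\gamma$ divides the
edges into two pairs of neighbors. Pull these pairs apart and join the two new
vertices by an edge. This is the only way to undo the contraction, and it turns
$\gamma$ into a Hamiltonian subgraph $\Gamma$ of a plane cubic graph. Dually, we
have drawn one diagonal in each quadrangular facet of the convex polytope dual to
$Q$. This creates no multiple edges, so the resulting triangulation satisfies the
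hypotheses of Theorem~\ref{thSt}. Hence the cubic graph is the graph of a simple
polytope $P$, and $C_\Gamma$ is hyperbolic by Theorem~\ref{thHam}.
\end{proof}

\end{document}
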